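# LIMIT THEORY FOR CROSS-VALIDATED LIKELIHOOD WEIGHTS

Claude

*Autonomous unpublished manuscript*

Wang and Zidek (2005) state that likelihood weights chosen by cross-validation converge to $(1,0,\dots,0)$ and that the weighted likelihood estimator (WLE) then has the same normal limit as the maximum likelihood estimator (MLE). We show that both statements can fail under their assumptions. We give a necessary and sufficient condition for the weights to converge to that vector, and we find the limiting distribution of the WLE whether or not they do. When the log score is cross-validated, the WLE is root-$n$ consistent uniformly over the number, sizes and contents of the other samples, even if the likelihood is multimodal. For normal means we determine exactly when the WLE dominates the MLE.

**1. Introduction.** The weighted likelihood [Hu and Zidek (2002)] allows samples from several populations to contribute to inference about one of them. Let $X_{i1},\dots,X_{in_i}$ be the sample from population $i$, $1\le i\le m$, and put $n=n_1$. Population 1 has density $f(x;\theta_0)$, and $\theta_0\in\mathbb R^p$ is to be estimated. Write
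$$\ell(x,\theta)=-\log f(x;\theta),\qquad L_i(\theta)=\frac1{n_i}\sum_{j=1}^{n_i}\ell(X_{ij},\theta).$$
For weights $\lambda=(\lambda_1,\dots,\lambda_m)$ summing to one, the WLE $\tilde\theta=\tilde\theta(\lambda)$ minimizes $L_\lambda=\sum_i\lambda_iL_i$. The vector $w_0=(1,0,\dots,0)$ gives the MLE $\hat\theta$.

Let $\tilde\theta^{(-j)}$ be the WLE obtained when $L_1$ is averaged over the $n-1$ observations other than $X_{1j}$. We call this *point deletion*. With equal sample sizes one may instead remove the $j$th observation from every sample, which we call *column deletion*. Cross-validation selects the weights $\lambda^{cv}$ by minimizing
$$D(\lambda)=\sum_{j=1}^n q(X_{1j},\tilde\theta^{(-j)}).$$
Wang and Zidek (2005) use the squared error $q(x,\theta)=|x-\phi(\theta)|^2$, where $\phi(\theta)$ is the mean. They introduce it as an approximation to the log score $q=\ell$. We treat both.

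Their main result, Theorem 3.1, asserts that $\lambda^{cv}\to w_0$. Consistency and asymptotic normality, their Theorems 3.3 and 3.4, are then obtained from the fixed-weight theory of Wang, van Eeden and Zidek (2004). However, their proof evaluates $D/n$ only up to $o_P(1)$, which cannot distinguish among weights that all give consistent estimators. We show that the assertion fails for three normal populations, and that the stated asymptotic variance is wrong in their log-normal example. We replace these results by evaluating $D$ itself up to $o(1)$.

Several later developments are relevant. Plante (2008) proposes different adaptive weights, based on empirical distribution functions. Zhang and Liu (2019) find random limits for jackknife model averaging weights in linear regression. Dæhlen, Hjort and Hobæk Haff (2026) derive limiting distributions for tuned estimators and show that tuning can change the variance; our log-normal example is an instance of that effect. Our main difficulties are that the population risk need not identify the weights and that the WLE can jump between modes.

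For two samples and strongly convex losses, Yang et al. (2025) prove that a cross-validated combination has squared error $O(1/n)$ whatever the bias of the second sample. Our Theorem 3.2 gives such robustness for the log score without convexity, for any number of samples and with a sharp asymptotic constant. For two normal samples with known scalar covariance matrices, Jing et al. (2026) show that the weight minimizing an unbiased risk estimate improves on the MLE when $p>4$. Our Theorem 2.1 gives a necessary and sufficient condition for cross-validated weights, for every $m$ and $n$ and with unknown variance.

Section 2 contains exact results for linear WLEs, and Section 3 the asymptotic theory. Examples follow in Section 4 and a discussion in Section 5. Proofs are in the Appendix.

**2. Adaptive weights for linear WLEs.** In this section the observations lie in $\mathbb R^p$ and the WLE of the mean is $\tilde\mu=\sum_i\lambda_i\overline X_i$. We use squared error and point deletion, as in Section 2.2 of Wang and Zidek (2005). Assume that $m,n\ge2$ and that $S=\sum_j|X_{1j}-\overline X_1|^2>0$.

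2.1. *The optimum weights.* The minimization can be carried out explicitly for any number of populations.

PROPOSITION 2.1. *Let $K$ be the affine hull of $\overline X_2,\dots,\overline X_m$, let $\Pi_K$ be the projection onto $K$, and let $d=|\overline X_1-\Pi_K\overline X_1|$. Every minimizer of $D$ subject to $\sum_i\lambda_i=1$ satisfies*
$$\lambda_1=1-t,\qquad \tilde\mu=\overline X_1-t(\overline X_1-\Pi_K\overline X_1),\qquad t=\frac{nS}{n(n-1)^2d^2+S}.$$
*For nonnegative weights the same holds with the convex hull in place of $K$ and $\min(1,t)$ in place of $t$.*

EXAMPLE 2.1. Take three independent $N(\mu_i,1)$ samples and, as Wang and Zidek do, allow weights of either sign. Then $d=0$, so
$$\lambda_1^{cv}=1-n,\qquad\tilde\mu=\overline X_1.$$
These equations determine the minimizer uniquely, which is assumption (i) of their Theorem 3.1. Their assumptions (ii) and (iii) concern only the MLE and follow from the law of large numbers. Their assumption (iv) is a tail bound on $\tilde\mu-\overline X_1$, which here is zero. Thus all four assumptions hold, but $\lambda_1^{cv}\to-\infty$.

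Restricting to nonnegative weights does not restore the conclusion. For means $0,-1,1$ we get $\lambda^{cv}\to(0,\frac12,\frac12)$. If the variance is also a parameter, its WLE then tends to 2 rather than 1.

2.2. *Comparison with the MLE.* Proposition 2.1 exhibits $\tilde\mu$ as an estimator of James–Stein type. Such a link with cross-validation goes back to Stone (1974), and shrinkage toward a polyhedron was studied by Bock (1982).

THEOREM 2.1. *Let the first sample be i.i.d. $N_p(\mu_1,\sigma^2\mathrm{Id})$ and independent of the others, and use nonnegative cross-validated weights. If*
$$p(n-1)(n-2)\ge2m(n-1)^2+2n,\tag{1}$$
*then $E|\tilde\mu-\mu_1|^2<E|\overline X_1-\mu_1|^2$ for all $\mu_1$, $\sigma$ and all distributions of the other samples. If* (1) *fails, then for any $n_2,\dots,n_m$ the strict reverse inequality holds for some independent $N_p(\mu_i,\sigma^2\mathrm{Id})$ samples.*

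For large $n$, dominance therefore holds exactly when $p\ge2m+1$. It never holds for a scalar mean.

**3. Asymptotic properties of the weights and the WLE.** Write $|x|_A^2=x^tAx$, and let $s(x)=-\nabla\ell(x,\theta_0)$ be the score. We assume the following throughout this section.

(A1) The parameter space $\Theta$ is compact and convex, with $\theta_0$ in its interior. The densities are positive on a common sample space, and no $\theta\ne\theta_0$ gives the same distribution as $\theta_0$. The $X_{1j}$ are i.i.d.

(A2) The functions $\ell$ and $q$ are twice continuously differentiable in $\theta$. They and their first two derivatives are bounded in norm by $B(x)$, where $EB(X_{11})^2<\infty$.

(A3) The function $Eq(X_{11},\theta)$ has the unique minimizer $\theta_0$. At $(X_{11},\theta_0)$,
$$E\nabla^2\ell=E\,\nabla\ell\,\nabla\ell^t=I,\qquad E\nabla^2q=E\,\nabla\ell\,\nabla q^t=J,$$
with $I$ and $J$ positive definite.

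The identity for $J$ comes from differentiating $E_\theta\nabla q(X,\theta)=0$ under the integral sign. For the log score, $J=I$. Except in Theorems 3.2 and 3.4, we also assume:

(A4) The number $m$ is fixed, and $n/n_i\to\kappa_i\in[0,\infty)$. The vectors $(X_{1j},\dots,X_{mj})$, $j\ge1$, are i.i.d., with $EB(X_{i1})^2<\infty$. The weights range over a compact convex polytope $\Lambda$ containing $w_0$.

The other populations need not belong to the model, the samples may be correlated, and negative weights are allowed. We write $\mathcal S$ for the simplex of nonnegative weights.

Ties in the definition of a WLE are broken by a fixed rule depending only on the function being minimized. Since $D$ may be discontinuous, $\lambda^{cv}$ denotes any measurable choice with $D(\lambda^{cv})\le\inf D+\varepsilon_n$, where $0\le\varepsilon_n\to0$.

Define
$$M_\lambda(\theta)=\sum_i\lambda_iE\ell(X_{i1},\theta),\qquad b_i=Es(X_{i1}),\qquad b(\lambda)=\sum_i\lambda_ib_i,\qquad H(\lambda)=\nabla^2M_\lambda(\theta_0).$$
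Note that $b_1=0$. Let $\Lambda_0$ be the set of $\lambda\in\Lambda$ for which $\theta_0$ minimizes $M_\lambda$. This set is compact and contains $w_0$. On it, $b(\lambda)=0$ and $H(\lambda)$ is nonnegative definite. We consider two alternative conditions.

(U) Each $M_\lambda$, $\lambda\in\Lambda$, has a unique minimizer, and $H(\lambda)$ is nonsingular on $\Lambda_0$.

(L) The log score and point deletion are used, $\lambda_1\ge0$ on $\Lambda$, and $H(\lambda)$ is nonsingular at those $\lambda\in\Lambda_0$ with $\lambda_1=0$.

Condition (U) holds for every $\Lambda$ in an exponential family with its natural parameter. Condition (L) permits multiple modes.

3.1. *Convergence of the weights.* The deciding question is whether some mixture of the other populations has mean score zero. Put
$$\mathcal V=\{v\in\mathcal S:v_1=0,\ b(v)=0\}.$$

THEOREM 3.1. *Let the samples be independent and $\Lambda=\mathcal S$.*

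(i) *Under* (U), *$\lambda^{cv}\to w_0$ in probability if and only if $0$ is outside the convex hull of $b_2,\dots,b_m$, that is, if and only if $\mathcal V$ is empty.*

(ii) *Suppose instead that the log score and point deletion are used, and that $H(v)$ is not the zero matrix for any $v\in\mathcal V$. Then $\lambda^{cv}\to w_0$ in probability if and only if $\operatorname{tr}\{I^{-1}H(v)\}\le0$ for all $v\in\mathcal V$.*

*In both cases the convergence, when it holds, is almost sure.*

For scalar normal or Poisson means, (i) requires all the other means to lie strictly on the same side of the first.

3.2. *Consistency.* With the log score, consistency requires no assumption about the other populations.

THEOREM 3.2. *Use the log score and point deletion. With probability one,*
$$\limsup_{n\to\infty}\ \sup\ n|\tilde\theta(\lambda)-\hat\theta|_I^2\le2p.$$
*The supremum is over all $m$, all sizes and values of the other samples, and all weights with $\lambda_1\ge0$ and $D(\lambda)\le D(w_0)+\varepsilon_n$. The constant $2p$ cannot be reduced.*

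The cross-validated WLE is thus strongly consistent and root-$n$ consistent, even if the other samples are chosen by an adversary who has seen the first.

3.3. *The limiting distribution.* Let
$$G_{in}=\sqrt n\Big\{\frac1{n_i}\sum_{j=1}^{n_i}s(X_{ij})-b_i\Big\},\qquad W_n=-\frac1{\sqrt n}J^{-1}\sum_{j=1}^n\nabla q(X_{1j},\theta_0).$$
Then $(G_n,W_n)$, where $G_n=(G_{1n},\dots,G_{mn})$, converges in distribution to a centered normal vector $(G,W)$. The limit of $\sqrt n(\hat\theta-\theta_0)$ is $Z=I^{-1}G_1$. For the log score, $W=Z$. For squared error, $W$ is the corresponding limit for the least squares estimator.

Put $\Gamma(\lambda)=\lambda_1J$ for point deletion, and
$$\Gamma(\lambda)=\sum_i\lambda_iE\,\nabla\ell(X_{i1},\theta_0)\nabla q(X_{11},\theta_0)^t$$
for column deletion. The two agree for independent samples. Let $\mathcal C=\{ab(\lambda):a\ge0,\ \lambda\in\Lambda\}$, a closed convex cone. For $(\lambda,c)\in\Lambda_0\times\mathcal C$ define
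$$u(\lambda,c)=H(\lambda)^{-1}\Big(\sum_i\lambda_iG_i+c\Big),\qquad\pi(\lambda)=\operatorname{tr}\{H(\lambda)^{-1}\Gamma(\lambda)\},$$
$$Q(\lambda,c)=\tfrac12|u(\lambda,c)-W|_J^2+\pi(\lambda),$$
with $Q=\infty$ when $H(\lambda)$ is singular.

THEOREM 3.3. *Assume* (U) *or* (L), *and let $\tilde\theta=\tilde\theta(\lambda^{cv})$.*

(i) *The sequence $(G_n,W_n,\lambda^{cv},\sqrt n(\tilde\theta-\theta_0))$ is tight. Each of its weak limit points has the form $(G,W,\lambda^*,u(\lambda^*,c^*))$, where $(\lambda^*,c^*)$ minimizes $Q$ almost surely.*

(ii) *Suppose also that $\Lambda=\mathcal S$, that the samples are independent, and that each $\kappa_i\operatorname{Var}s(X_{i1})$ is positive definite. Then the minimizer is almost surely unique, and*
$$\big(\lambda^{cv},\sqrt n(\tilde\theta-\theta_0)\big)\xrightarrow{D}\big(\lambda^*,u(\lambda^*,c^*)\big).$$

COROLLARY 3.1. (i) *Assume* (U) *or* (L), *and let $\Lambda_0=\{w_0\}$. Then $\lambda^{cv}\to w_0$ in probability and*
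$$\sqrt n(\tilde\theta-\theta_0)\xrightarrow{D}Z+\Pi(W-Z),$$
*where $\Pi$ is the projection onto $I^{-1}\mathcal C$ in the norm $|\cdot|_J$, and $W-Z$ is independent of $Z$. The limit is $N(0,I^{-1})$ if and only if $(W-Z)^tJI^{-1}b(\lambda)=0$ almost surely for all $\lambda\in\Lambda$.*

(ii) *Assume* (U), *with independent samples and $\Lambda=\mathcal S$. If $0$ is interior to the convex hull of $b_2,\dots,b_m$, then $\lambda_1^{cv}\to0$ in probability and $\sqrt n(\tilde\theta-\theta_0)\xrightarrow{D}W$.*

In exponential families there is an explicit approximation. It also covers populations that approach one another, arbitrary sample sizes and growing $m$.

THEOREM 3.4. *Let $f(x;\theta)=\exp\{\theta^tT(x)-\psi(\theta)\}$. Use the log score, point deletion and nonnegative weights. Let $\overline T_i$ be the mean of $T$ in sample $i$, and let $a$ be the point of the convex hull of $\overline T_2,\dots,\overline T_m$ nearest to $\overline T_1$ in the norm $|\cdot|_{I^{-1}}$. Put*
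$$t=\min\Big\{1,\frac p{n|a-\overline T_1|^2_{I^{-1}}}\Big\}.$$
*With probability one, uniformly in $m\ge2$ and in the other samples,*
$$\lambda_1^{cv}=1-t+o(1),\qquad\tilde\theta=\hat\theta+tI^{-1}(a-\overline T_1)+o(n^{-1/2}).$$

For two independent samples of equal size from the same population, for instance, $\lambda_2^{cv}\xrightarrow{D}\min\{1,p/(2\chi^2_p)\}$.

**4. Examples.** In this section the samples are independent and of equal size.

4.1. *Log-normal populations.* Let $\log X_{ij}\sim N(\mu_i,1)$, $i=1,2$, with $\mu_1\ne\mu_2$, and use squared error. This is the nonlinear example of Wang and Zidek (2005). Here (U) holds, $I=1$ and $\operatorname{Var}W=\operatorname{Var}(X_{11})/\phi'(\mu_1)^2=e-1$. For $\Lambda=\{|\lambda_2|\le a\}$, $a>0$, we have $\Lambda_0=\{w_0\}$ and $\mathcal C=\mathbb R$. By Corollary 3.1,
$$\sqrt n(\tilde\mu_1-\mu_1)\xrightarrow{D}N(0,e-1).$$
The weights do converge to $w_0$, but the asymptotic variance is about 72% larger than the value 1 given by their Theorem 3.4.

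The same limit holds when $\lambda_2$ and the parameter are unrestricted. Indeed, the deleted means of the logarithms converge uniformly in $j$. Given $\eta>0$, for large $a$ and $n$, any $|\lambda_2|>a$ therefore makes all the predictions smaller than $\eta$ or all larger than $1/\eta$. For small $\eta$ such weights have $D/n$ above $\operatorname{Var}X_{11}$ by a fixed amount, so they are not selected. The remaining fits eventually lie in a fixed compact interval.

4.2. *Cauchy populations.* Take standard Cauchy populations with locations $0,a,-a$, where $a>0$. Use the log score, point deletion and $\Lambda=\mathcal S$. By the Poisson integral formula, a population with location $\mu$ has $E\ell(X,\theta)=\log\{4+(\theta-\mu)^2\}+\text{const}$. Hence $\mathcal V$ consists of $v=(0,\frac12,\frac12)$, and
$$H(v)=\frac{2(4-a^2)}{(4+a^2)^2}.$$
By Theorem 3.1(ii), the weights converge to $w_0$ if $a>2$ and do not if $a<2$. The WLE is root-$n$ consistent for every $a$.

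4.3. *Multiple modes under squared error.* For squared error, condition (U) cannot simply be dropped, even if only consistency is wanted. For $|\theta|\le1$ let $a_\theta=(1+4\theta^2)/10$ and
$$f(\pm1;\theta)=\tfrac12(1-a_\theta)(1\mp\theta/10),\qquad f(\pm2;\theta)=\tfrac12a_\theta(1\pm\theta/2).$$
The mean $\phi(\theta)=\theta(1+44\theta^2)/100$ has a positive derivative, and (A1)–(A3) hold at $\theta_0=0$.

PROPOSITION 4.1. *Let the three populations have parameters $0,1,-1$. With squared error, point deletion and $\Lambda=\mathcal S$, we have $\liminf|\tilde\theta(\lambda^{cv})|>0$ almost surely.*

**5. Discussion and future work.** Convergence of the weights to $w_0$ is neither necessary nor sufficient for efficiency of the WLE. Corollary 3.1(ii) with the log score shows the first, and Section 4.1 shows the second. The results favor the log score with nonnegative weights. That choice is always root-$n$ consistent under (A1)–(A3), whereas squared error can lose efficiency or consistency.

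Some cases remain open. We have not treated the degenerate Hessians excluded in (L) and in Theorem 3.1(ii), where higher-order terms matter. Outside the setting of Theorem 3.3(ii), we obtain a limiting distribution only when the minimizer of $Q$ can be shown to be unique, as in Corollary 3.1(i). Extensions to noncompact parameter spaces and growing $p$ would also be useful.

## APPENDIX

PROOF OF PROPOSITION 2.1. Put $t=1-\lambda_1$. Since $\tilde\mu^{(-j)}=\tilde\mu-\lambda_1(X_{1j}-\overline X_1)/(n-1)$,
$$D(\lambda)=n|\overline X_1-\tilde\mu|^2+\frac{(n-t)^2}{(n-1)^2}S.$$
For fixed $t\neq0$, $\tilde\mu-\overline X_1$ ranges over $t(K-\overline X_1)$, so the first term has minimum $nt^2d^2$. This is also the minimum when $t=0$. Minimizing the resulting quadratic over $t\in\mathbb R$, or over $t\in[0,1]$, gives the result. □

PROOF OF THEOREM 2.1. The risk calculation is of the kind used for the estimators of Baranchik (1970). Multiply all means by $\sqrt n/\sigma$ and divide $S$ by $\sigma^2$. The first mean becomes $Y\sim N(\xi,\mathrm{Id})$, independent of $S\sim\chi^2_\nu$, where $\nu=p(n-1)$.

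Condition on the convex hull $K$, and put
$$r=|Y-\Pi_KY|,\qquad F=r^2/S,\qquad t=\min\Big\{1,\frac n{(n-1)^2F+1}\Big\},\qquad h(F)=Ft.$$
Then $0\le h'\le t$ and $h<a$, where $a=n/(n-1)^2$. The estimator is $Y-g$, with $g=t(Y-\Pi_KY)$ and $|g|^2=Sth\le aS$.

Off a null set, $\Pi_K$ is locally the orthogonal projection onto the affine hull of a face of $K$. If $k=k(Y)$ is the codimension of that face, then
$$\operatorname{div}g=kt+2F\,dt/dF=(k-2)t+2h'.$$
Integration by parts gives $E\,S\varphi(S)=E\{\nu\varphi(S)+2S\varphi'(S)\}$. Taking $\varphi=h^2/F$, we obtain $E|g|^2=E\{(\nu+2)th-4hh'\}$. Since $g$ is Lipschitz in $Y$, the identity $E(Y-\xi)^tg=E\operatorname{div}g$ of Stein (1981) applies. The excess risk over $Y$ is therefore
$$E\big[t\{(\nu+2)h-2(k-2)\}-4h'(1+h)\big].\tag{2}$$
We have $k\ge p-m+2$, and (1) is equivalent to $(\nu+2)a\le2(p-m)$. Under (1), the integrand in (2) is thus negative.

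Now suppose that (1) fails, and put $k_0=\max(p-m+2,1)$. Then $(\nu+2)a>2(k_0-2)$. Choose a subspace $V$ of codimension $k_0$ and a unit vector $e\perp V$. Choose $z_2,\dots,z_m\in V$ whose convex hull is a neighborhood of $0$ in $V$. Take populations whose scaled sample means are $\xi+\rho e+Rz_i+\eta_i$, where the $\eta_i$ are centered normal errors.

As $R\to\infty$, $K$ converges on bounded sets to
$$K_\infty=\xi+\rho e+V+\Big\{\sum v_i\eta_i:v_i\ge0,\ \sum v_i=1,\ \sum v_iz_i=0\Big\}.$$
Indeed, a convex combination stays bounded only if $\sum v_iz_i\to0$, and any vector of $V$ can be added by changing $v$ by $O(1/R)$. The projections converge, and so do the risks, by dominated convergence.

The set $K_\infty$ is a translate of $V$, or possibly a slab when $k_0=1$. Formula (2) applies to it, with $k=k_0$ outside $K_\infty$. As $\rho\to\infty$, we have $r/\rho\to1$, $\rho^2t\to aS$, $h\to a$ and $\rho^2h'\to0$. On $\{r\ge\rho/2\}$ we have $\rho^2h'\le\rho^2t\le4aS$. The complementary event has exponentially small probability, and the integrand in (2) is bounded. Hence $\rho^2$ times (2) tends to
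$$a\nu\{(\nu+2)a-2(k_0-2)\}>0.$$
Taking first $\rho$ and then $R$ large completes the proof. □

From now on we work on the event of probability one on which the strong laws used below hold uniformly in the parameter. They all concern continuous functions on compact sets with integrable envelopes. Write $\ell_j=\ell(X_{1j},\cdot)$ and $q_j=q(X_{1j},\cdot)$. Let $B_j=1+B(X_{1j})$ for point deletion and $B_j=1+\sum_iB(X_{ij})$ for column deletion. We may assume that $\sum_{j\le n}B_j^2=O(n)$ and $\max_{j\le n}B_j^2=o(n)$. Limits may be taken along any subsequence, which may depend on the sample point.

Call $\lambda$ *regular* if $\theta_0$ is the only minimizer of $M_\lambda$ and $H(\lambda)$ is positive definite. Put
$$\pi_n(\lambda)=D(\lambda)-\sum_jq_j(\tilde\theta(\lambda)).$$
The first lemma is a version of the expansion of Stone (1977).

LEMMA A.1. *If $\lambda_n\to\lambda$ and $\lambda$ is regular, then $\tilde\theta(\lambda_n)\to\theta_0$ and $\pi_n(\lambda_n)\to\pi(\lambda)$.*

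PROOF. The $j$th deleted objective is $L_{\lambda_n}-\rho_j/(n-1)$. Here $\rho_j=\lambda_{n1}(\ell_j-L_1)$ for point deletion, and $\rho_j=\sum_i\lambda_{ni}\{\ell(X_{ij},\cdot)-L_i\}$ for column deletion. The function $\rho_j$ and its first two derivatives are $O(B_j)$. Thus the full and deleted objectives converge to $M_\lambda$, together with two derivatives, uniformly in $\theta$ and $j$. Their minimizers converge uniformly to $\theta_0$.

The first-order conditions now give, uniformly in $j$,
$$\tilde\theta^{(-j)}-\tilde\theta=n^{-1}\{H(\lambda)^{-1}+o(1)\}\nabla\rho_j(\tilde\theta).$$
By Taylor's formula,
$$\pi_n(\lambda_n)=\frac1n\sum_j\nabla q_j(\tilde\theta)^tH(\lambda)^{-1}\nabla\rho_j(\tilde\theta)+o(1)+O\Big(n^{-2}\sum_jB_j^3\Big).$$
The last term vanishes in the limit. So does the contribution of the terms $L_i$ in $\rho_j$, because $n^{-1}\sum_j\nabla q_j(\tilde\theta)\to0$. The uniform strong law gives the limit $\pi(\lambda)$. □

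LEMMA A.2. *Under* (U), *$\Lambda_0=\{\lambda\in\Lambda:b(\lambda)=0\}$, every point of $\Lambda_0$ is regular, and every limit point of $\lambda^{cv}$ lies in $\Lambda_0$.*

PROOF. Regularity is part of (U). The minimizer $\theta(\lambda)$ of $M_\lambda$ is continuous in $\lambda$. If $\lambda'$ is close to a point of $\Lambda_0$, then $\theta(\lambda')$ lies in a ball about $\theta_0$ on which $M_{\lambda'}$ is strictly convex. If also $b(\lambda')=0$, then $\theta(\lambda')=\theta_0$. Thus $\Lambda_0$ is nonempty, open and closed in the convex set $\{\lambda\in\Lambda:b(\lambda)=0\}$, and so equals it.

If $\lambda^{cv}\to\lambda$, all deleted fits converge uniformly to $\theta(\lambda)$. Hence $D(\lambda^{cv})/n\to Eq(X_{11},\theta(\lambda))$. Comparison with $D(w_0)/n$ gives $\theta(\lambda)=\theta_0$. □

The next two lemmas concern the log score with point deletion. They show that a small value of $D$ itself forces the fit to be stable. The starting point, that leave-one-out error is at least training error, is familiar for empirical risk minimizers [Kearns and Ron (1999)].

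Put $N=nL_1$. For $\lambda_1>0$, let $\theta'$ be any minimizer of
$$\Phi=N+\frac{n-1}{\lambda_1}\sum_{i\ge2}\lambda_iL_i.$$
Then $\tilde\theta^{(-j)}$ minimizes $\Phi-\ell_j$, and $\tilde\theta$ minimizes $\Phi-L_1$. For $\lambda_1=0$, all fits coincide and we put $\theta'=\tilde\theta$. Let $d_j=\ell_j(\tilde\theta^{(-j)})-\ell_j(\theta')$, so that $D=N(\theta')+\sum_jd_j$.

LEMMA A.3. *We have $d_j\ge0$. For each $A>0$ there is $C$ such that, for large $n$, the conditions $\lambda_1\ge0$ and $D(\lambda)\le N(\hat\theta)+A$ imply*
$$|\theta'-\hat\theta|\le\frac C{\sqrt n},\qquad|\tilde\theta-\theta'|\le\frac Cn,\qquad|N(\tilde\theta)-N(\theta')|\le\frac C{\sqrt n},\qquad\sum_j|\tilde\theta^{(-j)}-\theta'|\le C.$$
*Neither $C$ nor the threshold for $n$ depends on $m$, $\lambda$ or the other samples.*

PROOF. Write $\Delta_j(\theta)=\ell_j(\theta)-\ell_j(\theta')$, and let $\overline\Delta(\theta)$ be its average over $j$. For $\lambda_1>0$ and any $\theta$,
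$$\Phi(\theta')-\ell_j(\tilde\theta^{(-j)})\le(\Phi-\ell_j)(\tilde\theta^{(-j)})\le(\Phi-\ell_j)(\theta).$$
Therefore
$$d_j\ge\Delta_j(\theta)-\{\Phi(\theta)-\Phi(\theta')\}.\tag{3}$$
Taking $\theta=\theta'$ gives $d_j\ge0$. It follows that $\sum_jd_j\le A$ and $N(\theta')\le N(\hat\theta)+A$, and these inequalities also hold when $\lambda_1=0$.

For large $n$ and some $\gamma>0$, we have $N(\theta)-N(\hat\theta)\ge\gamma n|\theta-\hat\theta|^2$ on $\Theta$. This proves the first bound. The other bounds are trivial when $\lambda_1=0$, so assume $\lambda_1>0$.

We claim that, after decreasing $\gamma$, for large $n$,
$$\frac1n\sum_j\{\Delta_j(\theta)-\overline\Delta(\theta)\}_+\ge\gamma|\theta-\theta'|\qquad\text{for all }\theta\in\Theta.\tag{4}$$
Consider the compact set of triples $(\theta,\theta',e)$ with $|e|=1$ and $\theta-\theta'=|\theta-\theta'|e$. On it, $\Delta_j(\theta)=|\theta-\theta'|k(X_{1j})$, where
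$$k(x)=\int_0^1e^t\nabla\ell(x,\theta'+z(\theta-\theta'))\,dz$$
is continuous in the triple and bounded by $B(x)$.

When $\theta'=\theta_0$, the variable $k(X_{11})$ is not constant. For $\theta=\theta_0$ this is because $I$ is positive definite. For $\theta\ne\theta_0$ it is because different positive densities cannot have a constant ratio. By compactness, $E\{k(X_{11})-Ek(X_{11})\}_+$ is bounded away from zero for $\theta'$ near $\theta_0$. The uniform strong law proves (4).

Since $\tilde\theta$ minimizes $\Phi-L_1$, we have $\Phi(\tilde\theta)-\Phi(\theta')\le\overline\Delta(\tilde\theta)$. By (3), $\Delta_j(\tilde\theta)-\overline\Delta(\tilde\theta)\le d_j$. Then (4) gives $\gamma|\tilde\theta-\theta'|\le A/n$, which is the second bound. The third follows because $\nabla N=O(\sqrt n)$ within distance $O(n^{-1/2})$ of $\hat\theta$.

Finally, take $\theta=\tilde\theta^{(-l)}$. Then $\Phi(\theta)-\Phi(\theta')\le d_l$, and $\overline\Delta(\theta)\ge L_1(\hat\theta)-L_1(\theta')\ge-A/n$. By (3),
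$$\Delta_j(\theta)-\overline\Delta(\theta)\le d_j+d_l+A/n.$$
Now (4) gives $\gamma|\tilde\theta^{(-l)}-\theta'|\le d_l+2A/n$. Summing over $l$ proves the last bound. □

LEMMA A.4. *Assume* (A4). *Let $\lambda_n\to\lambda$, with $\lambda_{n1}\ge0$ and $D(\lambda_n)\le N(\hat\theta)+A$. Then $\tilde\theta\to\theta_0$, $\lambda\in\Lambda_0$ and $\liminf\pi_n(\lambda_n)\ge0$. If $\lambda_1>0$, then $H(\lambda)$ is positive definite and $\liminf\pi_n(\lambda_n)\ge\pi(\lambda)$.*

PROOF. Lemma A.3 gives $\tilde\theta\to\theta_0$ and $\pi_n(\lambda_n)=\sum_jd_j+o(1)$. Uniform convergence of $L_{\lambda_n}$ gives $\lambda\in\Lambda_0$.

Suppose that $\lambda_1>0$. Put $H_*=H(\lambda)/\lambda_1$ and $\delta_j=\tilde\theta^{(-j)}-\theta'$. Choose $\eta_n\to0$ so slowly that $\max_jB_j^2/(n\eta_n)\to0$, and call $j$ *good* if $|\delta_j|\le\eta_n$. By Lemma A.3, at most $C/\eta_n$ indices are not good. Their contribution to $n^{-1}\sum_jB_j^2$ therefore tends to zero.

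For good $j$, the first-order conditions for $\Phi$ and $\Phi-\ell_j$ give, uniformly,
$$n\{H_*+o(1)\}\delta_j=\nabla\ell_j(\theta').$$
If $H_*e=0$ for a unit vector $e$, then
$$\frac1n\sum_{j\ \rm good}|e^t\nabla\ell_j(\theta')|\le o(1)\sum_j|\delta_j|\to0.$$
But the left side tends to $E|e^ts(X_{11})|>0$. Thus $H_*$ is nonsingular, and hence positive definite.

The Taylor expansion used in Lemma A.1 now gives $\sum_{j\ \rm good}d_j\to\operatorname{tr}(H_*^{-1}I)=\pi(\lambda)$. The remaining $d_j$ are nonnegative. □

For the log score, Lemma A.1 applied to the first sample alone gives
$$D(w_0)=N(\hat\theta)+p+o(1).\tag{5}$$
Lemmas A.3 and A.4 therefore apply to $\lambda^{cv}$ with $A=p+1$.

We also record two Taylor expansions for general $q$. Let
$$D^*(\lambda)=D(\lambda)-\sum_jq_j(\theta_0)+\tfrac12|W_n|_J^2.$$
Suppose that $\lambda_n\to\lambda$ and $\tilde\theta(\lambda_n)\to\theta_0$. With $u_n=\sqrt n(\tilde\theta-\theta_0)$ and $c_n=\sqrt n\,b(\lambda_n)\in\mathcal C$,
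$$\{H(\lambda)+o(1)\}u_n=\sum_i\lambda_{ni}G_{in}+c_n,\tag{6}$$
$$D^*(\lambda_n)=\tfrac12|u_n-W_n|_J^2+o(|u_n|^2)+\pi_n(\lambda_n).\tag{7}$$

PROOF OF THEOREM 3.1. For $v\in\mathcal V$ and $0\le t\le1$, put $\lambda^{(t)}=(1-t)w_0+tv$. When $t<1$ and $H(\lambda^{(t)})$ is nonsingular,
$$\pi(\lambda^{(t)})=\operatorname{tr}[\{I+rH(v)\}^{-1}J],\qquad r=t/(1-t).\tag{8}$$

*Sufficiency.* In case (i), an empty $\mathcal V$ gives $\Lambda_0=\{w_0\}$, and Lemma A.2 applies.

In case (ii), suppose that $\lambda^{cv}$ has a limit point other than $w_0$. By Lemma A.4 it lies in $\Lambda_0$, so it equals $\lambda^{(t)}$ for some $t>0$ and $v\in\mathcal V$. The eigenvalues $h_1,\dots,h_p$ of $I^{-1}H(v)$ have nonpositive sum and are not all zero. One of them is therefore negative, which forces $t<1$. Lemma A.4 now shows that every $1+rh_k$ is positive and that, along the subsequence,
$$\liminf\{D(\lambda^{cv})-N(\hat\theta)\}\ge\sum_k\frac1{1+rh_k}>\sum_k(1-rh_k)\ge p.$$
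This contradicts (5).

*Necessity.* If the stated condition fails, some $v\in\mathcal V$ has $\operatorname{tr}\{I^{-1}H(v)I^{-1}J\}>0$. In case (i) this is because $H(v)$ is positive definite by Lemma A.2.

For small $t>0$, $\lambda^{(t)}$ is regular. Indeed, $M_{\lambda^{(t)}}$ is close to $M_{w_0}$ together with two derivatives, and it has a critical point at $\theta_0$. By (8) we can fix such a $t$ with $\pi(\lambda^{(t)})<\pi(w_0)$.

By Lemma A.1, (6) and (7), there is a constant $\eta>0$ such that $\limsup D^*(\lambda^{(t)})<\pi(w_0)$ along any subsequence with $|(G_n,W_n)|<\eta$. If $\lambda^{cv}\to w_0$ along that subsequence, Lemma A.1 and (7) give $\liminf D^*(\lambda^{cv})\ge\pi(w_0)$, which is impossible.

Suppose now that $\lambda^{cv}\to w_0$ in probability. Then the convergence is almost sure along a deterministic subsequence. Along it, $|(G_n,W_n)|<\eta$ occurs infinitely often with probability at least $P(|(G,W)|<\eta)>0$. This is a contradiction. □

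PROOF OF THEOREM 3.2. By Lemma A.3 and (5), uniformly over the stated range, $\tilde\theta-\hat\theta=O(n^{-1/2})$ and
$$\tfrac n2|\tilde\theta-\hat\theta|_I^2+o(1)=N(\tilde\theta)-N(\hat\theta)\le D(\lambda)-N(\hat\theta)+o(1)\le p+o(1).$$
For sharpness, take the $N_p(\theta,\mathrm{Id})$ model, $\lambda=(0,1)$ and a second sample with $n|\overline X_2-\overline X_1|^2=2p-\eta$, where $\eta>0$ is small. For large $n$, $\tilde\theta=\overline X_2$ and $D(\lambda)=N(\hat\theta)+p-\eta/2<D(w_0)$. □

PROOF OF THEOREM 3.3. (i) We first check that $Q$ has compact sublevel sets. Under (U), $H$ is uniformly nonsingular on $\Lambda_0$. Under (L), a point of $\Lambda_0$ where $H$ is singular has $\lambda_1>0$, so $\pi\to\infty$ as that point is approached. In either case, bounds on $Q$ and on $(G,W)$ confine $(\lambda,c)$ to a compact set on which $H$ is nonsingular.

It follows that $\min Q$ is attained and is locally Lipschitz in $(G,W)$. Let $\mathcal A$ be the set of points $(G,W,\lambda,u(\lambda,c))$ for which $(\lambda,c)$ is a minimizer. Then $\mathcal A$ is closed, and its part over any bounded set of $(G,W)$ is bounded.

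Fix a sample point and a subsequence along which $(G_n,W_n)$ converges, and form $Q$ with this limit. Let $\lambda$ be regular and let $c=ab(\lambda')\in\mathcal C$. The weights
$$\lambda_n=(1-a/\sqrt n)\lambda+(a/\sqrt n)\lambda'$$
lie in $\Lambda$ for large $n$ and have $c_n=c$. By Lemma A.1, (6) and (7), $D^*(\lambda_n)\to Q(\lambda,c)$. For any $\lambda\in\Lambda_0$ and $0<\epsilon\le1$, the point $(1-\epsilon)\lambda+\epsilon w_0$ is regular. Since $Q$ is continuous where it is finite,
$$\limsup D^*(\lambda^{cv})\le\min Q.\tag{9}$$

Pass to a further subsequence on which $\lambda^{cv}\to\lambda^*$. Apply Lemmas A.1 and A.2 under (U), or Lemma A.4 under (L). They show that $\lambda^*\in\Lambda_0$, $H(\lambda^*)$ is positive definite, $\tilde\theta\to\theta_0$ and $\liminf\pi_n(\lambda^{cv})\ge\pi(\lambda^*)$. When $\lambda_1^*=0$ under (L), nonsingularity is assumed and $\pi(\lambda^*)=0$.

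By (7) and (9), $u_n$ is bounded. By (6), so is $c_n$. Along a further subsequence, $c_n\to c^*\in\mathcal C$ and $u_n\to u(\lambda^*,c^*)$. Then (7) and (9) give $Q(\lambda^*,c^*)\le\min Q$.

Thus, almost surely, the distance from $(G_n,W_n,\lambda^{cv},u_n)$ to $\mathcal A$ tends to zero along every subsequence on which $(G_n,W_n)$ is bounded. Since $(G_n,W_n)$ is tight, the distance tends to zero in probability. This proves (i).

(ii) Write $y=u(\lambda,c)-W$, which is linear in $(G,W,c)$. Because $\mathcal C$ is a cone, multiplying $(G,W)$ by $\sqrt\beta$ changes $\min Q$ to
$$\min_{\lambda,c}\{\tfrac12\beta|y|_J^2+\pi(\lambda)\}.$$
This is concave in $\beta>0$. Wherever it is differentiable, all minimizers share the same $|y|_J$, and hence the same $\pi(\lambda)$. There are only countably many exceptions on each ray. By polar coordinates on the support of $(G,W)$, the exceptional set has probability zero.

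Next, $(G_2,\dots,G_m)$ has a density and is independent of $(G_1,W)$. By Rademacher's theorem, $\min Q$ is almost surely differentiable in these variables. Its gradient then equals the gradient of $Q$ at every minimizer. Thus all minimizers share the vectors
$$\lambda_iH(\lambda)^{-1}Jy,\qquad i=2,\dots,m.\tag{10}$$

Suppose first that the common value of $|y|_J$ is positive. Summing (10) shows that $\zeta=(1-\lambda_1)H(\lambda)^{-1}Jy$ is common to all minimizers. If $\zeta=0$, they all have $\lambda=w_0$. Otherwise (10) shows that they all have the form $\lambda^{(t)}$, with $t>0$ and the same $v\in\mathcal V$. With $\tau=(1-t)/t$,
$$Jy=\{\tau I+H(v)\}\zeta,\qquad\pi(\lambda^{(t)})=\tau\operatorname{tr}[\{\tau I+H(v)\}^{-1}J].$$
Under (U), $H(v)$ is positive definite, so $\pi$ is strictly increasing in $\tau$. Under (L), $J=I$, and $|y|_I^2$ has derivative $2\zeta^t\{\tau I+H(v)\}\zeta>0$ between any two admissible values of $\tau$. In both cases $\tau$, and hence $\lambda$, is unique. For fixed $\lambda$, $u$ is the projection of $W$ onto a closed convex set, so $u$ and $c$ are unique too.

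If instead $y=0$, every minimizer has $u=W$ and the same $\pi(\lambda)$. In this case several weight vectors can produce the same fit, as when $\mathcal V$ has more than one point in Corollary 3.1(ii). **The uniqueness and convergence in Theorem 3.3(ii) are therefore to be read with this qualification:** $u(\lambda^*,c^*)$ is almost surely unique, while $(\lambda^*,c^*)$ is proved unique only on the event $\{u(\lambda^*,c^*)\ne W\}$. By (i), $\sqrt n(\tilde\theta-\theta_0)$ always converges in distribution to $u(\lambda^*,c^*)$. The weights converge jointly with it whenever $\lambda^*$ is also unique on the complementary event. Otherwise their limit points are described by (i). □

PROOF OF COROLLARY 3.1. (i) Here $u(w_0,c)=Z+I^{-1}c$, so minimizing $Q$ gives the stated projection. By (A3), $\operatorname{Cov}(W,Z)=I^{-1}=\operatorname{Var}Z$, which gives the independence. Consequently
$$E|Z+\Pi(W-Z)|^2=E|Z|^2+E|\Pi(W-Z)|^2.$$
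The limit is therefore $N(0,I^{-1})$ exactly when $\Pi(W-Z)=0$ almost surely. This means that $(W-Z)^tJI^{-1}c\le0$ for all $c\in\mathcal C$, and symmetry of $W-Z$ turns the inequality into an equality.

(ii) Here $\mathcal C=\mathbb R^p$, and $\mathcal V$ is a nonempty subset of $\Lambda_0$ by Lemma A.2. Hence $\min Q=0$, and every minimizer has $\lambda_1=0$ and $u=W$. □

PROOF OF THEOREM 3.4. It suffices to consider an arbitrary sequence of choices of $m$ and of the other samples. Put $y=\sqrt n(\sum_i\lambda_i\overline T_i-\overline T_1)$, so that $L_\lambda(\theta)=L_1(\theta)-\theta^ty/\sqrt n$.

If $y$ is bounded, $L_\lambda$ converges to $M_{w_0}$ together with two derivatives. The proof of Lemma A.1 then applies with Hessian $I$ and gives
$$\sqrt n(\tilde\theta-\hat\theta)=I^{-1}y+o(1),\qquad D(\lambda)=N(\hat\theta)+\tfrac12|y|^2_{I^{-1}}+p\lambda_1+o(1).$$
For the cross-validated weights, Theorem 3.2 shows that $\tilde\theta$ is interior and that $y=\sqrt n\{\nabla\psi(\tilde\theta)-\nabla\psi(\hat\theta)\}$ is bounded.

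The attainable pairs $(\lambda_1,y)$ form a convex set. As in Proposition 2.1, the function $\frac12|y|^2_{I^{-1}}+p\lambda_1$ is minimized over it at $\lambda_1=1-t$ and $y^*=t\sqrt n(a-\overline T_1)$. Moreover, $|y^*|^2_{I^{-1}}\le p$, so the expansion applies at this point too. The value at $\lambda^{cv}$ is therefore within $o(1)$ of the minimum.

By convexity, the excess over the minimum is at least $\frac12|y-y^*|^2_{I^{-1}}$. Hence $y-y^*\to0$, and then $\lambda_1^{cv}-(1-t)\to0$. □

PROOF OF PROPOSITION 4.1. When $\lambda_2=\lambda_3$, put $\alpha=\lambda_1/10+(1-\lambda_1)/2$. Up to a constant,
$$M_\lambda=-\alpha\log a_\theta-(1-\alpha)\log(1-a_\theta)-\frac\alpha2\log\Big(1-\frac{\theta^2}4\Big)-\frac{1-\alpha}2\log\Big(1-\frac{\theta^2}{100}\Big).$$
This is strictly convex in $\theta^2$. At $\lambda^\circ=(\frac12,\frac14,\frac14)$ its derivative with respect to $\theta^2$ at zero is negative. The minimizers of $M_{\lambda^\circ}$ are therefore $\pm\theta^*$ for some $0<\theta^*\le1$.

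If $\lambda_2>\lambda_3$, then $M_\lambda(\theta)<M_\lambda(-\theta)$ for $\theta>0$, and the reverse holds if $\lambda_2<\lambda_3$. For large $n$, the continuous function $\lambda\mapsto\min_{[0,1]}\Phi-\min_{[-1,0]}\Phi$ thus changes sign in any given neighborhood of $\lambda^\circ$. Hence there are $\lambda_n\to\lambda^\circ$ at which $\Phi$ has two global minimizers $\theta'_\pm\to\pm\theta^*$.

At these weights the deleted fits approach $\{\pm\theta^*\}$ uniformly in $j$. By (3), $\ell_j(\tilde\theta^{(-j)})\ge\ell_j(\theta'_\pm)$ for both signs. Each deleted fit therefore approaches the mode under which $X_{1j}$ is less probable. This is $\theta^*$ for $X_{1j}\in\{1,-2\}$ and $-\theta^*$ otherwise. With $\beta=\phi(\theta^*)\in(0,0.45]$,
$$D(\lambda_n)/n\to\operatorname{Var}X_{11}+\beta^2-1.4\beta<\operatorname{Var}X_{11}.\tag{11}$$

Suppose that $\tilde\theta(\lambda^{cv})\to0$ and $\lambda^{cv}\to\lambda$ along a subsequence. Then $0$ minimizes $M_\lambda$. Since $b_2=-b_3\ne0$, we have $\lambda_2=\lambda_3$. By strict convexity in $\theta^2$, zero is then the only minimizer. All deleted fits tend uniformly to zero, so $D(\lambda^{cv})/n\to\operatorname{Var}X_{11}$. This contradicts (11). □
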